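\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cont}{\mathfrak c}
\newcommand{\PL}{\mathscr P}
\newcommand{\Zm}{\mathscr Z_m}
\newcommand{\Zcm}{\mathscr Z_{cm}}
\newcommand{\cat}{{}^\frown}

\title{NSS and TAP properties in non-abelian minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dikranjan, Shakhmatov and Sp\v{e}v\'ak showed that TAP and NSS are equivalent for locally compact groups, for $\omega$-bounded groups and for countably compact minimal abelian groups. They asked whether commutativity is needed in the last case. We show that it is not: every sequentially complete, precompact, locally minimal TAP group is a compact Lie group. This was known for abelian groups and for groups with open identity component. It is a special case of our main result, Theorem~\ref{main}, which contains the other two classes as well.

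We also prove that every infinite precompact locally minimal group has a convergent super-sequence of size equal to its weight, which solves a problem of Dikranjan and Shakhmatov. If all closed zero-dimensional metrizable subgroups of such a group are finite, then it is a Lie group. Examples in ZFC mark the limits of these results.
\end{abstract}

\maketitle

Topological groups are Hausdorff throughout. For such a group $G$ we write $e$ for its identity, $c(G)$ for the component of $e$, $Z(G)$ for the center and $\widetilde G$ for the Raikov completion. The character $\chi(G)$ and the weight $w(G)$ are taken to be infinite cardinals. Lie groups are real and finite-dimensional, and they may have any number of components. As usual, $\Z(2)$ is the group of order two, $\Z_p$ is the group of $p$-adic integers and $\cont=2^\omega$. Statements from \cite{DS18,DS20,DSS} are numbered as in the arXiv versions.

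\section{Preliminaries}

A group $G$ is \emph{NSS} if some neighborhood of $e$ contains no subgroup other than $\{e\}$. Following \cite{DSS}, a faithfully indexed set $\{a_n:n\in\N\}\subseteq G$ is \emph{$f_\omega$-productive} (\emph{$f_\omega$-Cauchy productive}) if the partial products $\prod_{n=0}^k a_{\varphi(n)}^{z(n)}$ converge in $G$ (form a left Cauchy sequence) for all bijections $\varphi:\N\to\N$ and all $z:\N\to\Z$. The groups without $f_\omega$-productive sets are the \emph{TAP} groups of \cite{SS}.

We also use two properties introduced in \cite{DS18}. Both pass to closed subgroups.
\begin{itemize}
\item[($\Zm$)] All closed zero-dimensional metrizable subgroups of $G$ are discrete.
\item[($\Zcm$)] All compact zero-dimensional metrizable subgroups of $G$ are finite.
\end{itemize}
Lie groups satisfy $\Zm$. By \cite[Theorems 3.9 and 10.1]{DSS},
\begin{equation}\label{chain}
\text{Lie}\ \Longrightarrow\ \text{NSS}\ \Longrightarrow\ \text{TAP}\ \Longrightarrow\ \Zcm .
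\end{equation}

A group $G$ is \emph{(locally) precompact} if $\widetilde G$ is (locally) compact, and \emph{sequentially complete} if it is sequentially closed in $\widetilde G$. Countably compact groups are precompact and sequentially complete. One always has $\chi(G)=\chi(\widetilde G)$, and $\chi(G)=w(G)$ when $G$ is precompact. A group is \emph{balanced} if the conjugation-invariant neighborhoods form a base at $e$. Abelian groups, precompact groups and completions of balanced groups are balanced.

A group $G$ is \emph{locally minimal} \cite{MP} if it has a neighborhood of $e$ that is not a neighborhood of $e$ in any strictly coarser Hausdorff group topology. It is \emph{minimal} if it has no strictly coarser Hausdorff group topology at all. These notions enter only through the next criterion.

\begin{fact}[{\cite{ACDD}; see also \cite[Theorem 2.6]{DS20}}]\label{criterion}
A dense subgroup $G$ of a locally compact group $K$ is locally minimal if and only if $K$ has a neighborhood $V$ of $e$ such that $G\cap N\ne\{e\}$ for every nontrivial closed normal subgroup $N$ of $K$ contained in $V$. When $K$ is compact, $G$ is minimal if and only if one can take $V=K$.
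\end{fact}

In particular, locally compact groups and subgroups of Lie groups are locally minimal.

\begin{definition}
A compact normal subgroup $N$ of a locally compact group $K$ is \emph{co-Lie} if $K/N$ is a Lie group. The group $K$ is \emph{pro-Lie} if each neighborhood of $e$ contains a co-Lie subgroup. We write $\PL$ for the class of groups whose completion is locally compact and pro-Lie.
\end{definition}

If $H$ is a closed subgroup of $K$ and $N$ is co-Lie, then $H/(H\cap N)$ is topologically isomorphic to a closed subgroup of $K/N$. Hence $\PL$ is closed under taking subgroups.

\begin{fact}\label{proLie}
Let $K$ be a locally compact group.
\begin{itemize}
\item[(a)] If $K/c(K)$ is compact, then $K$ is pro-Lie. In general, $K$ has an open pro-Lie subgroup {\rm\cite[Chapter IV]{MZ}}.
\item[(b)] If $K$ is balanced, then it is pro-Lie, and $c(K)\cong\R^n\times C$ for some $n\in\N$ and some compact connected group $C$ {\rm\cite[\S2]{GM}}.
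\end{itemize}
\end{fact}

Thus $\PL$ contains all precompact groups, and all locally precompact groups that are balanced or connected.

\begin{fact}\label{compact}
Let $C$ be a compact group.
\begin{itemize}
\item[(a)] $C=c(C)D$ for some profinite subgroup $D$ {\rm\cite[Theorem 9.41]{HM}}.
\item[(b)] If $C$ is connected, it has a closed connected abelian subgroup of weight $w(C)$ {\rm\cite[Theorem 9.36]{HM}}.
\item[(c)] If $C$ is connected and $Z(C)=\{e\}$, then $C$ is a product of center-free compact connected simple Lie groups {\rm\cite[Theorem 9.24]{HM}}.
\item[(d)] If $C$ is infinite and profinite, it is homeomorphic to $\{0,1\}^{w(C)}$ {\rm\cite[Theorem 9.15]{HR}}.
\end{itemize}
\end{fact}

\section{Null families of normal subgroups}

The abelian arguments in \cite{Sh} and \cite[Theorem 12.11]{DSS} apply Fact~\ref{criterion} to the factors of an infinite direct product lying in the completion. We keep this idea, but replace direct products by the following more flexible notion.

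\begin{definition}
A family $\{H_i:i\in I\}$ of subgroups of $G$ is \emph{null} if each neighborhood of $e$ contains $H_i$ for all but finitely many $i\in I$. An infinite set $S\subseteq G\setminus\{e\}$ is a \emph{super-sequence} (converging to $e$) if each neighborhood of $e$ contains all but finitely many of its points.
\end{definition}

An element other than $e$ belongs to only finitely many members of a null family. So if $I$ is infinite and $g_i\in H_i\setminus\{e\}$ for $i\in I$, then $\{g_i:i\in I\}$ is a super-sequence of size $|I|$.

\emph{In this section $K$ is a locally compact pro-Lie group.} The \emph{normal hull} of a subgroup is the smallest closed normal subgroup of $K$ containing it. Item (b) of the first lemma is what allows us to dispense with commutativity.

\begin{lemma}\label{hull}
\begin{itemize}
\item[(a)] A family of subgroups of $K$ is null if and only if each co-Lie subgroup contains all but finitely many of its members.
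\item[(b)] The normal hulls of the members of a null family form a null family.
\item[(c)] A closed subgroup $P$ of $K$ is profinite if and only if its image in $K/N$ is finite for each co-Lie subgroup $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Sufficiency holds because $K$ is pro-Lie. For necessity, let $N$ be co-Lie, and take a neighborhood of the identity in $K/N$ without nontrivial subgroups. Every subgroup contained in its preimage lies in $N$.

(b) A co-Lie subgroup containing $H$ contains the normal hull of $H$, so (a) applies.

(c) If $P$ is profinite, its image in $K/N$ is a profinite Lie group, hence finite. Conversely, if all these images are finite, then the groups $P\cap N$ are compact open subgroups of finite index in $P$, and they form a base at $e$.
\end{proof}

\begin{lemma}\label{many}
If $K$ is not a Lie group, then it has a null family of $\chi(K)$ nontrivial subgroups.
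\end{lemma}

\begin{proof}
Put $\kappa=\chi(K)$. If $\kappa=\omega$, choose a co-Lie subgroup inside each member of a decreasing countable base at $e$. None of these subgroups is trivial, since $K$ is not Lie.

Let $\kappa>\omega$, and fix a co-Lie subgroup $C$. It is a $G_\delta$-set in $K$, and character equals pseudocharacter in locally compact spaces. Hence $w(C)=\chi(C)=\kappa$, and one of the following cases occurs.

{\sl Case 1.} {\it $w(C/c(C))=\kappa$.} The subgroup $D$ from Fact~\ref{compact}(a) has weight $\kappa$. By Fact~\ref{compact}(d) and homogeneity, it contains a super-sequence $S$ of size $\kappa$. Open subgroups form a base at $e$ in $D$, so the family $\{\langle s\rangle:s\in S\}$ is null.

{\sl Case 2.} {\it $w(c(C))=\kappa$.} By Fact~\ref{compact}(b), $K$ has a compact connected abelian subgroup $A$ of weight $\kappa$. Its Pontryagin dual $X$ is torsion-free of size $\kappa>\omega$, so we may assume that $\Z^{(\kappa)}\subseteq X\subseteq\Q^{(\kappa)}$. For $i<\kappa$ let $H_i\subseteq A$ be the annihilator of the proper subgroup $\{x\in X:x(i)=0\}$. Each $H_i$ is nontrivial. Every $x\in X$ vanishes on all but finitely many $H_i$, so the family is null.
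\end{proof}

\begin{lemma}\label{types}
Every nontrivial compact normal subgroup $M$ of $K$ contains a nontrivial compact normal subgroup $L$ of $K$ such that either
\begin{itemize}
\item[(I)] $L$ is profinite, or
\item[(II)] $L$ is a Lie group and is minimal, with respect to inclusion, among the nontrivial closed normal subgroups of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroups $C=c(M)$ and $A=Z(C)$ are compact and normal in $K$. If $C$ is trivial, take $L=M$. Assume from now on that it is not.

{\sl Case 1.} {\it $A\ne\{e\}$.} The dual of $A$ has a nonzero homomorphism to $\Q/\Z$. The annihilator $D$ of its kernel is a nontrivial profinite subgroup of $A$. Let $L\subseteq A$ be the normal hull of $D$.

Consider the quotient map $\pi:K\to K/N$, where $N$ is co-Lie. The group $\pi(D)$ has some finite order $m$. Since $\pi(A)$ is a compact abelian Lie group that is normal in $K/N$, the set $\{a\in\pi(A):a^m=e\}$ is a finite normal subgroup of $K/N$. It contains $\pi(D)$, and therefore it contains $\pi(L)$. By Lemma~\ref{hull}(c), $L$ satisfies (I).

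{\sl Case 2.} {\it $A=\{e\}$.} Write $C=\prod_{j\in J}S_j$ as in Fact~\ref{compact}(c). Taking commutators shows that a closed normal subgroup of $C$ contains every factor onto which it projects nontrivially. So all such subgroups are subproducts.

Choose a co-Lie subgroup $N$ not containing $C$. As $C/(C\cap N)$ is a nontrivial Lie group, $C\cap N=\prod_{j\in J\setminus F}S_j$ for a finite nonempty set $F$. The centralizer of $C\cap N$ in $C$ is normal in $K$, and it equals the compact Lie group $\prod_{j\in F}S_j$. Closed subgroups of a compact Lie group satisfy the descending chain condition, so this centralizer contains a subgroup $L$ as in (II).
\end{proof}

\begin{theorem}\label{family}
Assume that $K$ is not a Lie group, and let $V$ be a neighborhood of $e$. There is a null family $\{L_i:i<\chi(K)\}$ of nontrivial compact normal subgroups of $K$ contained in $V$ such that either
\begin{itemize}
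\item[(I)] all $L_i$ are profinite, or
\item[(II)] all $L_i$ are Lie groups, and $[L_i,L_j]=\{e\}$ whenever $i\ne j$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $V$ is compact. Take the normal hulls of the subgroups given by Lemma~\ref{many}. They form a null family by Lemma~\ref{hull}(b). Discard the finitely many that are not contained in $V$, and shrink each of the others by means of Lemma~\ref{types}.

The resulting family is null, so each subgroup occurs in it only finitely often. We can therefore select $\chi(K)$ pairwise distinct members of the same type. Two distinct subgroups of type (II) intersect trivially. Being normal, they commute elementwise.
\end{proof}

\section{Convergent sequences in locally minimal groups}

Shakhmatov \cite{Sh} found nontrivial convergent sequences in all infinite minimal abelian groups. Dikranjan and Shakhmatov obtained the conclusion of the next theorem for abelian groups and for connected precompact groups \cite[Corollary 7.3 and Theorem 7.5]{DS20}.

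\begin{theorem}\label{super}
Every non-discrete locally minimal group $G\in\PL$ contains a super-sequence of size $\chi(G)$.
\end{theorem}

\begin{proof}
If $\widetilde G$ is a Lie group, then $G$ is metrizable and the assertion is clear. Otherwise, apply Theorem~\ref{family} to $\widetilde G$ and to the neighborhood $V$ from Fact~\ref{criterion}. Then pick a nontrivial element in each $G\cap L_i$.
\end{proof}

\begin{corollary}\label{sequences}
Every infinite precompact locally minimal group $G$ contains a super-sequence of size $w(G)$. In particular, every infinite countably compact minimal group has a nontrivial convergent sequence.
\end{corollary}

The second assertion solves \cite[Problem 23]{DS07}. Precompactness cannot be weakened to local precompactness in the first one; see \cite[Theorem 8.3]{DS20} and Theorem~\ref{example} below. Since super-sequences are discrete subspaces, we also get the following.

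\begin{corollary}
A precompact locally minimal group without uncountable discrete subspaces is metrizable.
\end{corollary}

\section{TAP property in locally minimal groups}

For metric groups, the equivalence of (i) and (ii) below is part of \cite[Theorem 4.5]{DSS}. No form of completeness is assumed here.

\begin{theorem}\label{Cauchy}
The following are equivalent for a locally minimal group $G\in\PL$:
\begin{itemize}
\item[(i)] $G$ is NSS;
\item[(ii)] $G$ has no $f_\omega$-Cauchy productive set;
\item[(iii)] $\widetilde G$ is a Lie group.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (iii)$\to$(i) is clear, and (i)$\to$(ii) holds by \cite[Theorem 3.9]{DSS}.

Suppose that (iii) fails. Theorem~\ref{family}, Fact~\ref{criterion} and Lemma~\ref{hull}(a) give pairwise distinct elements $a_n\in G$ such that each co-Lie subgroup $N$ of $\widetilde G$ contains all but finitely many of them. For any bijection $\varphi:\N\to\N$ and any $z:\N\to\Z$, we then have $\prod_{n=l+1}^m a_{\varphi(n)}^{z(n)}\in N$ whenever $m>l$ and $l$ is large enough. Every neighborhood of $e$ in $\widetilde G$ contains such an $N$, so (ii) fails.
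\end{proof}

To produce compact subgroups of $G$, we have to choose the elements more carefully.

\begin{lemma}\label{profinite}
Let $G\in\PL$ be a locally minimal group whose completion $K$ is not a Lie group. Assume that
\begin{equation}\label{star}
G\cap L\text{ is closed in }K\text{ for every compact Lie subgroup }L\text{ of }K.
\end{equation}
Then $G$ contains a super-sequence $S$ of size $\chi(G)$ with the following property. For each $A\subseteq S$, the closure $P_A$ of $\langle A\rangle$ in $K$ is profinite, and it is metrizable when $A$ is countable.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{family} with $V$ as in Fact~\ref{criterion}, so that every $G\cap L_i$ is nontrivial. In case (I), choose any $g_i\in G\cap L_i$ other than $e$. In case (II), $G\cap L_i$ is a nontrivial compact Lie group by \eqref{star}, and we choose in it an element $g_i\ne e$ of finite order. The set $S=\{g_i:i<\chi(G)\}$ is a super-sequence of size $\chi(G)$.

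Let $N$ be co-Lie and let $\pi:K\to K/N$ be the quotient map. By Lemma~\ref{hull}(a), only finitely many of the groups $\pi(L_i)$ are nontrivial. In case (I) they are finite normal subgroups, so their product is a finite group containing $\pi(\langle S\rangle)$. In case (II) the group $\pi(\langle S\rangle)$ is generated by finitely many commuting elements of finite order. Either way, $\pi(P_S)$ is finite. By Lemma~\ref{hull}(c), $P_S$ is profinite, and so are its closed subgroups $P_A$.

A continuous homomorphism from $P_A$ to a finite group is determined by its values on $A$, and only finitely many of these are nontrivial. If $A$ is countable, it follows that $P_A$ has only countably many open normal subgroups. Hence $P_A$ is metrizable.
\end{proof}

A space is \emph{$\omega$-bounded} when its countable subsets have compact closures.

\begin{theorem}\label{large}
Let $G\in\PL$ be a sequentially complete locally minimal group that is not a Lie group. Then $G$ has an $\omega$-bounded zero-dimensional subgroup of weight $\chi(G)$ which is a union of infinite compact metrizable subgroups. In particular, $G$ does not satisfy $\Zcm$.
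\end{theorem}

\begin{proof}
By sequential completeness, $G\cap M$ is closed in $K=\widetilde G$ for every closed metrizable subgroup $M$ of $K$. Consequently $K$ is not a Lie group, and \eqref{star} holds. Take $S$ from Lemma~\ref{profinite}. For countable $A\subseteq S$ the group $G\cap P_A$ is closed and dense in $P_A$, so $P_A\subseteq G$.

Let $H$ be the union of the groups $P_A$ over all countably infinite $A\subseteq S$. Each countable subset of $H$ lies in one of them, so $H$ is an $\omega$-bounded subgroup of $G$. Since $S\subseteq H\subseteq P_S$, the group $H$ is zero-dimensional and
\[
\chi(G)=|S|\le w(H)\le w(P_S)=\chi(P_S)\le\chi(K)=\chi(G).\qedhere
\]
\end{proof}

One cannot ask for a compact subgroup of weight $\chi(G)$ here. The $\Sigma$-product of uncountably many copies of a finite simple non-abelian group is minimal, $\omega$-bounded and Fr\'echet--Urysohn (an example of Comfort and Grant; see \cite[Example 6.4]{DS20}). All its compact subgroups are therefore metrizable.

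The next notion lets us treat minimal groups and $\omega$-bounded groups together.

\begin{definition}
A group is \emph{countably locally minimal} if each of its countable subsets is contained in a locally minimal subgroup.
\end{definition}

We come to the main result.

\begin{theorem}\label{main}
Let $G$ be a sequentially complete group having an open countably locally minimal subgroup $H\in\PL$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is a Lie group;
\item[(ii)] $G$ is NSS;
\item[(iii)] $G$ is TAP;
\item[(iv)] $G$ satisfies $\Zcm$.
\end{itemize}
\end{theorem}

\begin{proof}
In view of \eqref{chain}, only (iv)$\to$(i) needs a proof. For a countable set $A\subseteq H$, let $H_A$ be the closure of $\langle A\rangle$ in $H$.

We check first that $H_A$ is a Lie group. Take a locally minimal subgroup of $H$ containing $A$, and let $M$ be its closure in $H$. Then $M\in\PL$, and $M$ is locally minimal by Fact~\ref{criterion}. As a closed subgroup of $G$, it is sequentially complete and satisfies $\Zcm$. By Theorem~\ref{large}, $M$ is a Lie group, and so is its closed subgroup $H_A$.

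The dimensions of the groups $H_A$ are bounded, because any countably many of these groups lie in a single one. Fix $A$ with $\dim H_A$ largest, and put $C=c(H_A)$. For every countable $B$ with $A\subseteq B\subseteq H$ we have $c(H_B)=C$, so $C$ is open in $H_B$.

Let $W$ be a compact neighborhood of $e$ in $\widetilde H$. Suppose that $W\cap H$ meets infinitely many left cosets of $C$. Then so does $W\cap H_B$ for some countable $B\supseteq A$. The group $H_B$ is locally compact, hence closed in $\widetilde H$, so $W\cap H_B$ is compact. This is impossible, since $C$ is open in $H_B$.

Thus $W\cap H$ meets only finitely many cosets of the closed subgroup $C$. It follows that the Lie group $C$ is open in $H$, and hence in $G$. Therefore $G$ is a Lie group.
\end{proof}

Taking $H=G$ and using Fact~\ref{proLie}, we obtain two corollaries.

\begin{corollary}\label{locmin}
Let $G$ be a sequentially complete, locally precompact, locally minimal group. If $G$ is balanced (for instance, precompact) or connected, then conditions {\rm(i)--(iv)} of Theorem~\ref{main} are equivalent.
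\end{corollary}

\begin{corollary}\label{cc}
The following are equivalent for a countably compact minimal group $G$:
\begin{itemize}
\item[(i)] $G$ is TAP;
\item[(ii)] $G$ is NSS;
\item[(iii)] $G$ is a compact Lie group.
\end{itemize}
\end{corollary}

Corollary~\ref{cc} answers \cite[Question 14.9]{DSS} positively. The closest earlier results are \cite[Theorems 3.5 and 3.9]{DS18}. They give Corollary~\ref{locmin} when $G$ is abelian, and when $G$ is precompact with $c(G)$ open. Further structure theory in the abelian case can be found in \cite{DHP}.

\begin{remark}
Theorem~\ref{main} applies to every locally $\omega$-bounded group $G$. Such a group is sequentially complete and locally precompact. Let $H$ be the intersection of $G$ with an open pro-Lie subgroup of $\widetilde G$. Then $H\in\PL$, and the closure of each countable subgroup of $H$ is locally compact, hence locally minimal. So the theorem contains the locally compact and $\omega$-bounded cases \cite[Theorems 10.8 and 10.9]{DSS}, together with their extension \cite[Theorem 3.2]{DS18}.
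\end{remark}

Minimality cannot be omitted from Corollary~\ref{cc}. The infinite countably compact Boolean group without nontrivial convergent sequences constructed in ZFC in \cite{HMRS} is TAP and not NSS.

Nor can countable compactness be weakened to pseudocompactness. The next example answers \cite[Question 14.10]{DSS}. It simply combines the slenderness of free abelian groups with the existence of minimal pseudocompact free abelian groups, which is due to Dikranjan, Giordano Bruno and Shakhmatov \cite{DGS}.

\begin{example}
\emph{There is a pseudocompact minimal abelian TAP group that is not NSS.}

Let $K=\Z_p^{\omega_1}$. There are $\cont$ sets of the form $\{x\in K:x\restriction_\alpha=y\}$, with $\alpha<\omega_1$ and $y\in\Z_p^\alpha$, and each has size at least $\cont$. Since $K$ is torsion-free, a recursion of length $\cont$ yields a linearly independent set meeting all of them. Extend it to a maximal independent set, and let $F$ be the free abelian group that the latter generates.

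The group $F$ meets every nonempty $G_\delta$-subset of $K$, so it is dense and pseudocompact \cite{CR}. Every element of $K$ has a positive multiple in $F$, so $F$ is minimal by Fact~\ref{criterion}. As an infinite subgroup of a profinite group, $F$ is not NSS.

An $f_\omega$-productive set $\{a_n:n\in\N\}$ in $F$ would define a homomorphism $\Z^\N\to F$ by $z\mapsto\sum_n z(n)a_n$. But every homomorphism from $\Z^\N$ to a free abelian group vanishes on all but finitely many unit vectors \cite[\S94]{Fu}. Hence $F$ is TAP.
\end{example}

\section{Groups whose closed zero-dimensional metrizable subgroups are discrete}

For balanced groups, sequential completeness can be removed from Corollary~\ref{locmin} if $\Zcm$ is replaced by $\Zm$. We rely on the abelian case.

\begin{fact}[{\cite[Theorem 3.5]{DS18}}]\label{abelian}
A locally minimal, locally precompact abelian group satisfying $\Zm$ is a Lie group.
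\end{fact}

\begin{lemma}\label{closed}
If a subgroup $G$ of a balanced Lie group $K$ satisfies $\Zm$, then $G$ is closed in $K$.
\end{lemma}

\begin{proof}
We may assume that $G$ is dense in $K$. Passing to the open subgroups $c(K)$ and $G\cap c(K)$, we may also assume that $K$ is connected. If $A$ is a closed abelian subgroup of $K$, then $G\cap A$ is locally compact by Facts~\ref{criterion} and~\ref{abelian}. Thus
\begin{equation}\label{dagger}
G\cap A\text{ is closed in }K\text{ for every closed abelian subgroup }A\text{ of }K.
\end{equation}

By Fact~\ref{proLie}(b), $D=[K,K]$ is a compact connected semisimple Lie group and $K=Z(K)D$. It suffices to prove that $D\subseteq G$. Indeed, then $G=(G\cap Z(K))D$ is the product of a closed set and a compact set. Note that $G\cap D$ is dense in $D$, since it contains $[G,G]$.

In the Lie algebra $\mathfrak d$ of $D$, let $\mathfrak i$ be the span of all $X$ with $\exp(\R X)\subseteq G$. It is invariant under $\mathrm{Ad}(G)$, hence under $\mathrm{Ad}(K)$, so it is an ideal. Write $\mathfrak d=\mathfrak i\oplus\mathfrak j$ with $\mathfrak j$ an ideal. The corresponding connected subgroups $I$ and $J$ are compact and semisimple, and $D=IJ$.

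Choose a basis $X_1,\dots,X_d$ of $\mathfrak i$ with $\exp(\R X_k)\subseteq G$ for all $k$. The products $\exp(t_1X_1)\cdots\exp(t_dX_d)$ cover a neighborhood of $e$ in $I$, so $I\subseteq G$. Therefore $G\cap D=I(G\cap J)$, and taking closures gives $D=I\,\overline{G\cap J}$. Comparing dimensions, we see that $G\cap J$ is dense in $J$.

Let $g\in G\cap J$. By \eqref{dagger}, the compact Lie group $\overline{\langle g\rangle}$ lies in $G\cap J$. Its Lie algebra is then contained in $\mathfrak i\cap\mathfrak j=\{0\}$, so $g$ has finite order. By the Jordan--Schur theorem \cite[Theorem 36.14]{CuR}, a torsion group of complex matrices has an abelian subgroup of finite index. This applies to $G\cap J$, and it follows that the connected group $J$ is abelian. Being semisimple, $J$ is trivial. Hence $D=I\subseteq G$.
\end{proof}

\begin{theorem}\label{Zm}
If a locally minimal group $G\in\PL$ satisfies $\Zm$, then $\widetilde G$ is a Lie group. If $G$ is also balanced, then $G$ itself is a Lie group.
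\end{theorem}

\begin{proof}
For each compact Lie subgroup $L$ of $K=\widetilde G$, the group $G\cap L$ satisfies $\Zm$. So \eqref{star} holds by Lemma~\ref{closed}.

Suppose that $K$ is not a Lie group. Take $S$ from Lemma~\ref{profinite} and a countably infinite set $A\subseteq S$. Then $G\cap P_A$ is a closed zero-dimensional metrizable subgroup of $G$. It contains $A$, so it is not discrete, contrary to $\Zm$.

If $G$ is balanced, then so is $K$, and Lemma~\ref{closed} gives $G=K$.
\end{proof}

\begin{corollary}\label{characterization}
\begin{itemize}
\item[(a)] A balanced group is a Lie group if and only if it is locally precompact, locally minimal and satisfies $\Zm$.
\item[(b)] A topological group is a compact Lie group if and only if it is precompact, locally minimal and has no infinite closed zero-dimensional metrizable subgroup.
\end{itemize}
\end{corollary}

Item (a) extends Fact~\ref{abelian} from abelian to balanced groups. Item (b) was proved in \cite[Theorem 3.9]{DS18} under two additional assumptions, namely that the group is sequentially complete and that its identity component is open.

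\begin{example}
\emph{The second assertion of Theorem~\ref{Zm} fails without the word ``balanced''.}

Let $K=\R^2\times\R$ be the Heisenberg group, with $(u,s)(v,t)=(u+v,s+t+\det(u,v))$. Choose $a,b\in\R$ with $1,a,b$ linearly independent over $\Q$, and put $\Lambda=\Z^2+\Z\cdot(a,b)$. Then $G=\Lambda\times\R$ is a proper dense subgroup of $K$. So $G\in\PL$ is locally minimal and is not a Lie group.

Let $H$ be a closed zero-dimensional subgroup of $G$, and let $\Lambda'$ be its projection to $\Lambda$. The group $H_0=H\cap(\{0\}\times\R)$ is discrete and cyclic. It contains the commutators $(0,2\det(u,v))$ for all $u,v\in\Lambda'$. If $\Lambda'$ had rank $3$, it would contain $m\Lambda$ for some $m\ge1$. The numbers $m^2$ and $m^2a$ would then lie in one cyclic subgroup of $\R$, which is false.

Thus $\Lambda'$ has rank at most $2$. The determinant of two $\Z$-independent vectors of $\Lambda$ is a nontrivial integer combination of $1,a,b$, so it is nonzero. Hence $\Lambda'$ is discrete in $\R^2$. Then $H_0$ is open in $H$, and $H$ is discrete. This shows that $G$ satisfies $\Zm$.
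\end{example}

\section{An example with compactly generated completion}

By \cite[Theorem 8.3]{DS20}, the class $\PL$ cannot be replaced by the class of all locally precompact groups in Theorems~\ref{super} and~\ref{main}. A compactly generated locally compact group is closer to being pro-Lie: by the Kakutani--Kodaira theorem \cite[Theorem 8.7]{HR}, it has arbitrarily small compact normal subgroups with metrizable quotient. We show in Theorem~\ref{example} that even this is not enough.

We attach to the generators of our group ultrafilters of which any countably many can be separated by disjoint sets. This device is borrowed from \cite{HMRS}.

A point of $\beta\N\setminus\N$ is a \emph{weak $P$-point} if it is not in the closure of any countable set of other points of $\beta\N\setminus\N$. The set $W$ of weak $P$-points has size $2^\cont$ in ZFC \cite{Ku}. Every countable set $Q\subseteq W$ is discrete, so there are pairwise disjoint sets $U_q\in q$ for $q\in Q$. The map $n\mapsto n+1$ induces a homeomorphism $q\mapsto q^+$ of $\beta\N\setminus\N$, which preserves $W$ and has countable orbits.

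Let $T$ be the set of finite sequences of natural numbers. We write $s\preceq t$ if $s$ is an initial segment of $t$, possibly equal to $t$. Let $X=\Z(2)^T$, without topology. For $x\in X$ and $s\in T$, define $x_s\in X$ by $x_s(t)=x(s\cat t)$.

The group $Y=\mathrm{Hom}(X,\Z(2))$, with the topology of pointwise convergence, is profinite and has size $2^\cont$. So there is a surjection $q\mapsto\varphi_q$ of $W$ onto $Y\setminus\{0\}$ such that $\varphi_{q^+}=\varphi_q$ for all $q$. For each $q\in W$ fix $y^q\in X$ with $\varphi_q(y^q)=1$. Define $\lambda_{s,q}\in Y$ by
\[
\lambda_{s,q}(x)=q\text{-}\lim_n\varphi_q(x_{s\cat n})\qquad(s\in T,\ q\in W),
\]
and let $B$ be the subgroup of $Y$ generated by all $\lambda_{s,q}$.

Say that a set $\Sigma\subseteq T$ \emph{avoids} $(t,q)\in T\times W$ if no $s\in\Sigma$ satisfies $s\preceq t$, and
\[
\{n\in\N:t\cat n\preceq s\text{ for some }s\in\Sigma\}\notin q.
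\]

\begin{claim}\label{avoid}
Suppose that $\Sigma$ avoids $(t,q)$, and that each point in the support of $x\in X$ extends a member of $\Sigma$. Then $\lambda_{t,q}(x)=0$.
\end{claim}

\begin{proof}
If $x_{t\cat n}\ne0$, then $t\cat n$ is comparable with some $s\in\Sigma$. Since $s\not\preceq t$, we get $t\cat n\preceq s$. Hence the set of $n$ with $x_{t\cat n}=0$ belongs to $q$.
\end{proof}

\begin{claim}\label{noseq}
Every $\lambda_{s,q}$ is nonzero, $B$ is infinite, and $B$ has no nontrivial convergent sequences.
\end{claim}

\begin{proof}
Let $Q\subseteq W$ be countable, and choose pairwise disjoint sets $U_q\in q$ for $q\in Q$. For $s\in T$ and $E\subseteq Q$, let $x[s,E]\in X$ take the value $y^q(t)$ at $s\cat n\cat t$ whenever $q\in E$, $n\in U_q$ and $t\in T$, and the value $0$ elsewhere. For $q\in Q$ we have
\begin{equation}\label{test}
\lambda_{s,q}(x[s,E])=1\iff q\in E.
\end{equation}
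As $Q$ is arbitrary, the first two assertions follow.

For the third, let $a_m\in B\setminus\{0\}$ for $m\in\N$. It suffices to find $z\in X$ with $a_m(z)=1$ for infinitely many $m$. Write $a_m=\sum_{(s,q)\in F_m}\lambda_{s,q}$ with $F_m$ finite and nonempty. Let $Q$ consist of all ultrafilters occurring in the sets $F_m$. Let $s_m$ be a sequence of greatest length occurring in $F_m$, and put $E_m=\{q:(s_m,q)\in F_m\}$.

The set $\{s_m\}$ avoids each $(t,q)\in F_m$ with $t\ne s_m$. So \eqref{test} and Claim~\ref{avoid} give
\begin{equation}\label{parity}
a_m(x[s_m,E])=|E\cap E_m|\bmod 2\qquad\text{for all }E\subseteq Q.
\end{equation}
After passing to a subsequence, we are in one of two cases.

{\sl Case 1.} {\it All $s_m$ equal the same $s$.} Choose $E\subseteq Q$ by independent tosses of a fair coin. Each $|E\cap E_m|$ is odd with probability $1/2$. With probability at least $1/2$, therefore, infinitely many of these numbers are odd. For such an $E$, take $z=x[s,E]$.

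{\sl Case 2.} {\it The $s_m$ are pairwise distinct.} Given $(t,q)$, each infinite set $J\subseteq\N$ has an infinite subset $J'$ such that $\{s_j:j\in J'\}$ avoids $(t,q)$. Indeed, first remove the finitely many $j$ with $s_j\preceq t$. If $R=\{n:t\cat n\preceq s_j\text{ for some }j\in J\}$ is finite, nothing more is needed. Otherwise, take an infinite set $R'\subseteq R$ not in $q$, and keep only those $j$ with $t\cat n\preceq s_j$ for some $n\in R'$.

Avoidance passes to subsets, and each $F_m$ is finite. By thinning out recursively, we may thus assume that $\{s_j:j>m\}$ avoids every member of $F_m$, for all $m$. Using \eqref{parity}, choose recursively $z_m$ of the form $x[s_m,E]$ so that $a_m(z_0+\dots+z_m)=1$.

A point of $T$ has only finitely many initial segments, so the sum $z=\sum_m z_m$ is finite at each point. By Claim~\ref{avoid}, $a_m(\sum_{j>m}z_j)=0$. Hence $a_m(z)=1$ for every $m$.
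\end{proof}

Define endomorphisms $\sigma$ and $\tau$ of $X$ by
\[
(\sigma x)(t)=x(0\cat t),\qquad(\tau x)(\emptyset)=x(\emptyset),\qquad(\tau x)(n\cat t)=x((n+1)\cat t).
\]
Then $\sigma\tau^n x=x_{\langle n\rangle}$ for all $n$, and
\[
\lambda_{s,q}\circ\sigma=\lambda_{0\cat s,q},\qquad
\lambda_{n\cat s,q}\circ\tau=\lambda_{(n+1)\cat s,q},\qquad
\lambda_{\emptyset,q}\circ\tau=\lambda_{\emptyset,q^+}.
\]
Consequently, $B\times B$ is invariant under the group $\Gamma$ of topological automorphisms of $Y\times Y$ generated by the three involutions
\[
(u,v)\mapsto(v,u),\qquad(u,v)\mapsto(u+v\circ\sigma,v),\qquad(u,v)\mapsto(u+v\circ\tau,v).
\]

\begin{claim}\label{essential}
Every nonzero closed $\Gamma$-invariant subgroup $M$ of $Y\times Y$ meets $B\times B$ nontrivially.
\end{claim}

\begin{proof}
The group $M_0=\{u\in Y:(u,0)\in M\}$ is closed. It contains $v\circ\sigma$ and $v\circ\tau$ whenever $(u,v)\in M$. By the first involution, this applies in particular to each $v\in M_0$.

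Pick $(u,v)\in M$ with $v\ne0$, and $q\in W$ with $\varphi_q=v$. Then $\varphi_q\circ\sigma\tau^n\in M_0$ for all $n$. The $q$-limit of this sequence is $\lambda_{\emptyset,q}$. So $(\lambda_{\emptyset,q},0)$ is a nonzero element of $M\cap(B\times B)$.
\end{proof}

\begin{theorem}\label{example}
There is a locally minimal group $G$ with the following properties:
\begin{itemize}
\item[(i)] $\widetilde G$ is locally compact and compactly generated;
\item[(ii)] $G$ has no nontrivial convergent sequences, so it is sequentially complete and TAP;
\item[(iii)] $G$ is not NSS.
\end{itemize}
\end{theorem}

\begin{proof}
Give $\Gamma$ the discrete topology, and let $V$ be the closure of $B\times B$ in $Y\times Y$. The group $K=V\rtimes\Gamma$ is generated by its compact open subgroup $V$ and three further elements. Its subgroup $G=(B\times B)\rtimes\Gamma$ is dense, which gives (i). A normal subgroup of $K$ contained in $V$ is $\Gamma$-invariant. So $G$ is locally minimal by Claim~\ref{essential} and Fact~\ref{criterion}.

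Since $B\times B$ is open in $G$, Claim~\ref{noseq} shows that $G$ has no nontrivial convergent sequences. The rest of (ii) follows from \cite[Lemma 1.3]{DSS} and \cite[Proposition 4.10]{SS}. Finally, $B\times B$ is an infinite subgroup of a profinite group, which gives (iii).
\end{proof}

\begin{question}
Can the group in Theorem~\ref{example} be chosen locally countably compact?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDD} L. Au{\ss}enhofer, M. J. Chasco, D. Dikranjan and X. Dom\'inguez, \emph{Locally minimal topological groups 2}, J. Math. Anal. Appl. 380 (2011), 552--570.

\bibitem{CR} W. W. Comfort and K. A. Ross, \emph{Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. 16 (1966), 483--496.

\bibitem{CuR} C. W. Curtis and I. Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras}, Interscience, 1962.

\bibitem{DGS} D. Dikranjan, A. Giordano Bruno and D. Shakhmatov, \emph{Minimal pseudocompact group topologies on free abelian groups}, Topology Appl. 156 (2009), 2039--2053.

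\bibitem{DHP} D. Dikranjan, W. He and D. Peng, \emph{The structure of sequentially complete locally minimal groups}, arXiv:2510.17186.

\bibitem{DS07} D. Dikranjan and D. Shakhmatov, \emph{Selected topics from the structure theory of topological groups}, in: Open Problems in Topology II, Elsevier, 2007, 389--406.

\bibitem{DS18} D. Dikranjan and D. Shakhmatov, \emph{Characterizing Lie groups by controlling their zero-dimensional subgroups}, Forum Math. 30 (2018); arXiv:1705.03425.

\bibitem{DS20} D. Dikranjan and D. Shakhmatov, \emph{Cardinal invariants and convergence properties of locally minimal groups}, Topology Appl. 272 (2020); arXiv:1911.04296.

\bibitem{DSS} D. Dikranjan, D. Shakhmatov and J. Sp\v{e}v\'ak, \emph{NSS and TAP properties in topological groups close to being compact}, arXiv:0909.2381.

\bibitem{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol. II, Academic Press, 1973.

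\bibitem{GM} S. Grosser and M. Moskowitz, \emph{Compactness conditions in topological groups}, J. Reine Angew. Math. 246 (1971), 1--40.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis}, Vol. I, 2nd ed., Springer, 1979.

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact Groups}, 2nd ed., de Gruyter, 2006.

\bibitem{HMRS} M. Hru\v{s}\'ak, J. van Mill, U. A. Ramos-Garc\'ia and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. 374 (2021), 1277--1296.

\bibitem{Ku} K. Kunen, \emph{Weak $P$-points in $\N^*$}, in: Topology (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai 23, North-Holland, 1980, 741--749.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

\bibitem{MP} S. A. Morris and V. Pestov, \emph{On Lie groups in varieties of topological groups}, Colloq. Math. 78 (1998), 39--47.

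\bibitem{Sh} D. Shakhmatov, \emph{Convergent sequences in minimal groups}, arXiv:0901.0175.

\bibitem{SS} D. Shakhmatov and J. Sp\v{e}v\'ak, \emph{Group-valued continuous functions with the topology of pointwise convergence}, Topology Appl. 157 (2010), 1518--1540; arXiv:0907.4941.

\end{thebibliography}

\end{document}
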